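# Prescribing the stable commutator lengths of the relators of a one-relator group

Claude

*Autonomous unpublished manuscript*

**Abstract.** Semidetnov found two relators, of stable commutator length $1/2$ and $1$, that define isomorphic one-relator groups. We show that for every $N$ a single two-generator group has defining relators of stable commutator length exactly $1/2,1,3/2,\dots,N/2$. We also show that every finite set of rational numbers occurs, up to translation, among the stable commutator lengths of the defining relators of a single hyperbolic limit group. Arbitrarily large differences occur for two-generator small cancellation groups as well. No proof uses a computer.

## 1. Introduction

Write $[x,y]=xyx^{-1}y^{-1}$. For a group $G$ put
$$\Sigma(G)=\{\operatorname{scl}_F(r)\;:\;F\text{ free},\ 1\ne r\in[F,F],\ F/\langle\!\langle r\rangle\!\rangle\cong G\}.$$
By theorems of Calegari [6] and Duncan–Howie [11], $\Sigma(G)\subset\mathbb Q\cap[1/2,\infty)$.

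### Previous results

Heuer and Löh [12, Question 1.3(1)] asked whether $\Sigma(G)$ always has at most one element. They defined the simplicial volume $\|G_r\|$ of $G_r=F/\langle\!\langle r\rangle\!\rangle$ as the $\ell^1$-seminorm of the homology class of the 2-cell, and proved
$$\|G_r\|<4\operatorname{scl}(r).\tag{1}$$
They also showed that $\|G_r\|=4\operatorname{scl}(r)-2$ in many cases, and gave an exception with $\|G_r\|=0$ and $\operatorname{scl}(r)=5/8$.

Semidetnov [14] answered the question negatively. By a computer search he found the words
$$\mathtt{aabABabABBAbaabABBAb},\qquad \mathtt{aabABabABabABBAbaBAb},\tag{2}$$
where capitals denote inverses. They define isomorphic groups and have scl $1$ and $1/2$ respectively, the first value being computed by machine. To my knowledge this is the best previous result. It leaves open whether $\Sigma(G)$ can have more than two elements, whether differences or ratios of its elements are universally bounded, and whether the answer is positive for hyperbolic or residually finite groups.

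### New results

We settle all of these points.

**Theorem A.** *For integers $j,d\ge1$ let*
$$r_{j,d}=[s,a]^{-1}\,\big[s,[s,a]^j\big]^d\in F(s,a).$$
*Then $\operatorname{scl}(r_{j,d})=d/2$, whereas $\langle s,a\mid r_{j,d}\rangle$ depends only on $n=jd$. It is isomorphic to*
$$\Gamma_n=\langle w,s,b\mid sw^ns^{-1}=w^{n+1},\ [s,b]=1\rangle .$$
*In particular $\{\frac12,1,\frac32,\dots,\frac N2\}\subset\Sigma(\Gamma_{N!})$ for every $N$.*

The case $n=2$ is Semidetnov's example (see §3). Theorem A realises every finite set of positive rationals up to scaling. The next theorem does the same up to translation, in a much more rigid class of groups.

**Theorem B.** *For any rational numbers $q_1,\dots,q_N$ there are a rational number $C$ and a hyperbolic, fully residually free group $G$ such that*
$$\{C+q_1,\dots,C+q_N\}\subset\Sigma(G).$$
*One can take $G$ to be the double of a finitely generated free group along a maximal cyclic subgroup.*

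Since scl is rational, Theorems A and B determine all possible ratios and differences for pairs of relators of the same group. The ratios are exactly the positive rationals, and the differences are exactly the rationals.

**Theorem C.** *For all $\lambda,\varepsilon\in(0,1)$ and $T>0$ there are $r,r'\in[F_2,F_2]$ defining the same torsion-free hyperbolic group, such that $r$ satisfies $C'(\lambda)$ and*
$$\operatorname{scl}(r')>(2-\varepsilon)\operatorname{scl}(r)+T.$$

**Corollary D.** *There are relators $r\in[F_2,F_2]$ with $\|G_r\|=0$ and arbitrarily large scl. Moreover, $4\operatorname{scl}(r)-2-\|G_r\|$ is unbounded on relators defining hyperbolic limit groups, and on relators defining two-generator torsion-free hyperbolic groups.*

Inequivalent one-relator presentations of a group are classical; see McCool–Pietrowski [13] and Brunner [4]. The device of replacing a generator by a power, used in §3, comes from that literature.

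## 2. Tools for computing scl

A *chain* in a free group $F$ is a finite rational combination of elements of $F$, modulo the relations $g^n=n\cdot g$ and $hgh^{-1}=g$. Juxtaposition denotes the group product and $+$ denotes the sum of chains. For a null-homologous chain $\gamma$ put
$$\nu(\gamma)=\nu_F(\gamma)=2\operatorname{scl}_F(\gamma).$$
We use four standard facts. The first three are in [5, Chapter 2].

**(F1)** The function $\nu$ is a seminorm and does not increase under homomorphisms. Hence it is preserved by automorphisms and by adding free generators.

**(F2)** Suppose a compact oriented surface $S$ maps to a rose for $F$, with boundary representing $n\gamma$, where $n>0$. Then $-\chi^-(S)\ge n\,\nu(\gamma)$, where $\chi^-$ ignores disc and sphere components. Conversely, write $\gamma$ as a positive combination of nontrivial loops. Then $\nu(\gamma)$ is the infimum of $-\chi^-(S)/n$ over *monotone admissible* surfaces. These are the surfaces whose boundary components cover those loops with positive degrees, each loop being covered with total degree $n$ times its coefficient.

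**(F3)** (Bavard duality [2], [5, Theorem 2.79].) We have $\nu(\gamma)=\sup|\varphi(\gamma)|$, where $\varphi$ ranges over homogeneous quasimorphisms of defect at most $1$. In particular
$$\nu\big(g_0g_1\cdots g_n-(g_0+\dots+g_n)\big)\le n.\tag{3}$$

**(F4)** We need two cases of the formula of Chen and Heuer [10] for chains supported in the vertex groups of a graph of groups. Both come from cutting surfaces along the preimage of the edge space.

* (a) If $\gamma,\delta$ are null-homologous chains in $A,B$ respectively, then $\nu_{A*B}(\gamma+\delta)=\nu_A(\gamma)+\nu_B(\delta)$.
* (b) Let $H=\langle A,f\mid f\alpha f^{-1}=\beta\rangle$, where $\alpha,\beta\in A$ have infinite order and distinct classes in $H_1(A;\mathbb Q)$. If a chain $\gamma$ in $A$ is null-homologous in $H$, then
$$\nu_H(\gamma)=\nu_A(\gamma+\mu(\alpha-\beta)),$$
where $\mu$ is the unique number making the last chain null-homologous in $A$.

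### The turning number

The following quasimorphism is well known; compare [5, §4.2]. In $F(x,y)$ identify the letters $x^{\pm1},y^{\pm1}$ with the vectors $\pm e_1,\pm e_2$.

**Lemma 1.** *There is a homogeneous quasimorphism $\operatorname{rot}$ on $F(x,y)$, of defect at most $1$, such that for every cyclically reduced word*
$$\operatorname{rot}(\ell_1\cdots\ell_n)=\tfrac14\sum_{i\in\mathbb Z/n}\det(\ell_i,\ell_{i+1}).$$

Thus $4\operatorname{rot}$ counts left turns minus right turns.

*Proof.* For a reduced word put $\tau(\ell_1\cdots\ell_n)=\sum_{i<n}\det(\ell_i,\ell_{i+1})$. Then $\tau(g^{-1})=-\tau(g)$. Given $g,h$, write $g=u_1^{-1}u_2$, $h=u_2^{-1}u_3$ and $gh=u_1^{-1}u_3$ without cancellation. Let $\xi_i$ be the first letter of $u_i$, or $0$ if $u_i$ is empty. Then
$$\tau(gh)-\tau(g)-\tau(h)=\det(\xi_1,\xi_2)+\det(\xi_2,\xi_3)+\det(\xi_3,\xi_1).$$
This is twice the signed area of a triangle with vertices in $\{0,\pm e_1,\pm e_2\}$, so its absolute value is at most $2$. Homogenisation at most doubles the defect [5, Lemma 2.58]. Take $\operatorname{rot}$ to be the homogenisation of $\tau/4$. ∎

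### Words that are positive in one letter

Let $B$ be a free group. A *family* $\mathcal A$ in $B$ is a finite collection of nonempty sequences $(g_{i1},\dots,g_{il_i})$ of elements of $B$, with positive rational weights $\mu_i$. Its *content* assigns to each element of $B$ its weighted number of occurrences. Its *length* is $L=\sum\mu_il_i$. For a new letter $t$ define the chains
$$\mathcal A(t)=\sum_i\mu_i\cdot(g_{i1}t\,g_{i2}t\cdots g_{il_i}t),\qquad \mathcal A(1)=\sum_i\mu_i\cdot(g_{i1}\cdots g_{il_i}).$$
Let $\kappa(\mathcal A)$ be the total weight of the sequences whose product is trivial.

The next lemma is an instance of the cut-and-paste method of Calegari [7] and Chen [9]. We give a direct proof.

**Lemma 2.** *Let $\mathcal A$ have length $L$, and let $\gamma$ be a chain in $B$ with $\mathcal A(1)+\gamma$ null-homologous. Then*
$$\nu_{B*\langle t\rangle}\big(\mathcal A(t)-L\cdot t+\gamma\big)=L+\inf_{\mathcal B}\Big(\nu_B\big(\mathcal B(1)+\gamma\big)-\kappa(\mathcal B)\Big),$$
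*where $\mathcal B$ ranges over the families with the same content as $\mathcal A$.*

*Proof.* **Lower bound.** Write $\gamma$ as a positive combination of nontrivial loops in the rose of $B$. Let $S$ be a monotone admissible surface of degree $n$ for $\mathcal A(t)+L\cdot t^{-1}+\gamma$, and discard its sphere components. It has no disc components, since its boundary loops are nontrivial.

Make the map transverse to the midpoint of the edge $t$. The preimage of that point contains exactly $nL$ arcs. Each joins a letter $t$ on a boundary component coming from $\mathcal A(t)$ to a letter $t^{-1}$. Cut $S$ along these arcs and compose with the retraction $t\mapsto1$. We obtain a surface $S'$ mapping to the rose of $B$, with $\chi(S')=\chi(S)+nL$.

Each new boundary circle reads a nonempty sequence of entries of $\mathcal A$. Giving each such sequence weight $1/n$ defines a family $\mathcal B$ with the same content as $\mathcal A$. The boundary of $S'$ represents $n(\mathcal B(1)+\gamma)$, and $S'$ has at most $n\kappa(\mathcal B)$ disc components. Hence
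$$-\chi^-(S)=nL-\chi(S')\ \ge\ n\Big(L+\nu_B(\mathcal B(1)+\gamma)-\kappa(\mathcal B)\Big).$$

**Upper bound.** Fix $\mathcal B$. After scaling and repeating sequences, we may assume that all weights in $\mathcal A$ and $\mathcal B$ equal $1$. Index the $L$ entries of both families by one set, as $(g_i)_{i\in I}$. Let $\alpha,\beta$ be the permutations of $I$ sending an entry to its cyclic successor in $\mathcal A,\mathcal B$ respectively.

Take an oriented circle for each word of $\mathcal A(t)$, and let $t_i$ be the letter $t$ following $g_i$. For each cycle of $\alpha^{-1}\beta$, take an oriented circle reading one letter $t^{-1}$ for each index in the cycle, in that cyclic order. Thicken all circles to annuli. For each $i$, join $t_i$ by a band to the letter $t^{-1}$ with index $i$. This gives an oriented surface of Euler characteristic $-L$ mapping to the rose.

Along a new boundary circle, traversed against its orientation, $g_i$ is followed by $g_{\alpha(\alpha^{-1}\beta(i))}=g_{\beta(i)}$. So the new boundary circles read the inverses of the products in $\mathcal B$. Cap the $\kappa(\mathcal B)$ trivial ones with discs. Every component still has at least two of the original circles in its boundary, so (F2) gives
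$$\nu\big(\mathcal A(t)-L\cdot t-\mathcal B(1)\big)\le L-\kappa(\mathcal B).$$
The triangle inequality finishes the proof. ∎

**Lemma 3.** *Let $A,B$ be free groups.*

1. *Let $g,h\in B\setminus\{1\}$, let $\mu>0$ be rational, and let $\gamma$ be a chain in $B$ with $\mu(g+h)+\gamma$ null-homologous. Then*
$$\nu_{B*\langle f\rangle}\big(\mu\cdot(gfhf^{-1})+\gamma\big)=\mu+\nu_B\big(\mu(g+h)+\gamma\big).$$
2. *If $1\ne u\in[A,A]$ and $1\neq v\in[B,B]$, then $\nu_{A*B}(uv^{-1})=\nu_A(u)+\nu_B(v)+1$.*
3. *Let $E=\langle U\rangle*A$, let $\pi\in E$ be homologous to $U$, and let $1\ne v\in[B,B]$. Let $r\in A*B$ be obtained from $\pi$ by substituting $v$ for $U$. Then*
$$\nu_{A*B}(r)=\nu_E(\pi-U)+\nu_B(v).$$

*Proof.* For part 1, view $B*\langle f\rangle$ as the HNN extension of $B*\langle t\rangle$ with $fhf^{-1}=t$. By (F4b) the left side equals
$$\nu_{B*\langle t\rangle}(\mu\cdot(gt)-\mu\cdot t+\mu\cdot h+\gamma).$$
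Apply Lemma 2 to the one-term sequence $(g)$ with weight $\mu$. Every family $\mathcal B$ with this content has $\mathcal B(1)=\mu\cdot g$ and $\kappa(\mathcal B)=0$.

For parts 2 and 3, add a free generator $f$ and apply the automorphism that conjugates $B$ by $f$ and fixes $A$ and $f$. This replaces $v$ by $fvf^{-1}$ without changing $\nu$. Part 2, the usual free product formula, now follows from part 1 and (F4a).

For part 3, the group $A*B*\langle f\rangle$ is the HNN extension of $E*B$ with $fvf^{-1}=U$. So (F4b) gives $\nu(r)=\nu_{E*B}(\pi-U+v)$, and (F4a) applies. ∎

## 3. Proof of Theorem A

Fix $n=jd$ and put $R=z^{-1}[s,z^j]^d\in F(s,z)$. Then $r_{j,d}$ is obtained from $R$ by substituting $z=[s,a]$.

**The isomorphism.** In the Baumslag–Solitar group $\langle w,s\mid sw^ns^{-1}=w^{n+1}\rangle$, introduce $z=w^d$. The defining relation becomes $w=[s,z^j]$. Eliminating $w$ gives the presentation $\langle s,z\mid R\rangle$.

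In this group $sw^{-nd}=w^{-(n+1)d}s$, and therefore
$$w^{nd}sw^{-nd}=w^{-d}s=z^{-1}s.$$
In $\Gamma_n$, replace the generator $b$ by $a=w^{nd}b$. The relation $[s,b]=1$ becomes $asa^{-1}=z^{-1}s$, that is, $z=[s,a]$. Hence
$$\Gamma_n\cong\langle s,z,a\mid R,\ z=[s,a]\rangle\cong\langle s,a\mid r_{j,d}\rangle .$$

**The upper bound.** In $F(s,a)$ put $z=[s,a]$ and $\sigma=z^jsz^{-j}$. Then $[s,z^j]=s\sigma^{-1}$, and
$$r_{j,d}=(asa^{-1})(\sigma^{-1}s)^{d-1}\sigma^{-1}=(asa^{-1})\Big(\prod_{i=1}^{d-1}\sigma^{-i}s\sigma^{i}\Big)\sigma^{-d}.$$
This is a product of $d$ conjugates of $s$ and one conjugate of $s^{-d}$. These $d+1$ factors sum to zero as a chain, so (3) gives $\nu(r_{j,d})\le d$.

**The lower bound.** The group $F(s,a)$ is the HNN extension of $F(s,z)$ with $asa^{-1}=z^{-1}s$. By (F4b),
$$\nu_{F(s,a)}(r_{j,d})=\nu_{F(s,z)}\big(R+s-(z^{-1}s)\big).$$
Apply Lemma 1 with $s=e_1$ and $z=e_2$. The word $R$ is conjugate to the cyclically reduced word
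$$(sz^js^{-1}z^{-j})^{d-1}\,sz^js^{-1}z^{-j-1},$$
which makes $4d$ left turns and no right turns. So $\operatorname{rot}(R)=d$, while $\operatorname{rot}(s)=\operatorname{rot}(z^{-1}s)=0$. By (F3), $\nu(r_{j,d})\ge d$. Thus $\operatorname{scl}(r_{j,d})=d/2$. ∎

**Remark.** Substituting the basis $(s,a)=(\mathtt{BA},\mathtt b)$ into $r_{1,2}$ gives a conjugate of the first word in (2). Substituting the basis $(s,a)=(\mathtt{BA},\mathtt a)$ into $r_{2,1}^{-1}$ gives a conjugate of the second. So Semidetnov's group is $\Gamma_2=BS(2,3)*_{\mathbb Z}\mathbb Z^2$.

## 4. Proof of Theorem B

We first construct two primitive elements $\pi,U$ of a free group. In a presentation involving both, either can be used to eliminate a generator. We compute exactly how that choice affects scl.

### A building block

Fix integers $p,k\ge2$ with $k$ even and $\gcd(p+1,k)=1$. In $E=F(m,a,t,f_1,f_2,f_3)$ put
$$c_0=ata^{-k}t,\qquad c=c_0\,(f_1a^{k-1}f_1^{-1})(f_2t^{-2}f_2^{-1}),\qquad x=mc,$$
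$$\pi=a^{-1}m^p,\qquad U=a^{-1}f_3x^pf_3^{-1}.$$
The word $c$ is null-homologous, so $\pi$ and $U$ are homologous. Both
$$(\pi,m,t,f_1,f_2,f_3)\qquad\text{and}\qquad(U,x,t,f_1,f_2,f_3)$$
are bases of $E$. To obtain the second, first replace $m$ by $x$, which is allowed since $c$ does not involve $m$. Then replace $a$ by $U$.

Let $u$ be the image of $U$ in $E/\langle\!\langle\pi\rangle\!\rangle=F(m,t,f_1,f_2,f_3)$, obtained by setting $a=m^p$. It lies in the commutator subgroup.

**Proposition 4.** *We have*
$$\nu(u)=4p+1-\frac1k,\qquad \nu_E(U-\pi)=5p+1-\frac{p+1}k .$$

*Proof.* Put $e=p(k-1)-1$. Apply Lemma 3(1) to $f_3$, $f_2$ and $f_1$ in turn, with coefficients $1$, $p$ and $p$. This gives
$$\nu(u)=1+2p+p\,\nu_{F(m,t)}\big((m^{p+1}tm^{-pk}t)-2\cdot t+e\cdot m\big),\tag{4}$$
$$\nu_E(U-\pi)=1+2p+\nu_{F(m,a,t)}\big((m^{-p}a)+p\cdot(mc_0)-2p\cdot t+e\cdot a\big).\tag{5}$$
When $B$ is cyclic, $\nu_B$ vanishes on null-homologous chains. The right side of Lemma 2 is then $L-\sup_{\mathcal B}\kappa(\mathcal B)$.

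*Evaluation of (4).* Take $B=\langle m\rangle$. The content consists of $m^{p+1}$ and $m^{-pk}$, each with weight $1$. Since $\gcd(p+1,pk)=1$, a sequence with trivial product has at least $pk$ entries $m^{p+1}$. Hence $\kappa\le1/(pk)$.

Equality is attained. Give weight $1/(pk)$ to a sequence with $pk$ entries $m^{p+1}$ and $p+1$ entries $m^{-pk}$. Give the remaining weight $1-(p+1)/(pk)>0$ to the one-term sequence $(m^{-pk})$. Thus
$$\nu(u)=1+2p+p\Big(2-\frac1{pk}\Big)=4p+1-\frac1k .$$

*Evaluation of (5).* Use the basis $(y,a,t)$ with $y=(mc_0)^{-1}$. Then $m^{-1}=c_0y$, and the chain in (5) equals
$$\big((ac_0)y\,(c_0y)^{p-1}\big)-p\cdot y-2p\cdot t+e\cdot a .$$
Apply Lemma 2 with the letter $y$, the group $B=F(a,t)$, and the sequence $(ac_0,c_0,\dots,c_0)$ of length $p$. Every nonempty product of its entries has positive exponent sum in $t$, so $\kappa$ is always $0$. The norm of the chain is therefore
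$$p+\inf_{\mathcal B}\nu_{F(a,t)}\big(\mathcal B(1)-2p\cdot t+e\cdot a\big).\tag{6}$$

For every $\mathcal B$, the chain $\mathcal B(1)$ has the form $\mathcal C(t)$ for a family $\mathcal C$ in $\langle a\rangle$. This family has length $2p$, and its content does not depend on $\mathcal B$: the elements $a^2,\ a,\ a^{-k}$ have weights $1,\ p-1,\ p$ respectively.

For this content, the weighted sum of the positive exponents is $p+1$. In a sequence with trivial product, the positive exponents sum to at least $k$. Hence $\kappa\le(p+1)/k$. Equality is attained by the following family:

* a sequence with $k/2$ entries $a^2$ and one entry $a^{-k}$, of weight $2/k$;
* a sequence with $k$ entries $a$ and one entry $a^{-k}$, of weight $(p-1)/k$;
* the sequence $(a^{-k})$, of weight $p-(p+1)/k>0$.

By Lemma 2, every term in the infimum in (6) equals $2p-(p+1)/k$. So
$$\nu_E(U-\pi)=1+2p+p+2p-\frac{p+1}k,$$
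as claimed. ∎

### The group

Take $N$ blocks $(E_i,\pi_i,U_i,u_i)$ on disjoint alphabets, with parameters $(p_i,k_i)$ to be chosen below. Put
$$A_i=E_i/\langle\!\langle\pi_i\rangle\!\rangle,\qquad F=A_1*\cdots*A_N,\qquad w=u_1\cdots u_N.$$
Let $(\bar F,\bar w)$ be a second copy of $(F,w)$, and define
$$G=F*_{w=\bar w}\bar F=(F*\bar F)/\langle\!\langle r_0\rangle\!\rangle,\qquad r_0=w\bar w^{-1}.$$

The cyclically reduced form of $w$ has exactly one positive occurrence of the letter $f_3$ of the first block. So $w$ is not a proper power, and $\langle w\rangle$ is maximal cyclic and malnormal in $F$. The double of a finitely generated free group along such a subgroup is hyperbolic by Bestvina–Feighn [3]. It is fully residually free by Baumslag's argument [1]; see also [8, §3].

Fix $i$, and let $B_i$ be the free product of $\bar F$ and all $A_j$ with $j\neq i$. Then $r_0$ is conjugate to $u_iv_i^{-1}$ for some $1\ne v_i\in[B_i,B_i]$. Consequently
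$$G\cong(E_i*B_i)/\langle\!\langle\pi_i,\ U_iv_i^{-1}\rangle\!\rangle .$$
Since $U_i$ belongs to a basis of $E_i$, we can use the second relator to eliminate it. This gives a one-relator presentation of $G$. Its relator $r_i$ is obtained by writing $\pi_i$ in that basis and substituting $v_i$ for $U_i$. It is null-homologous, because $\pi_i$ is homologous to $U_i$.

Parts 2 and 3 of Lemma 3 give
$$\nu(r_0)=\nu(u_i)+\nu(v_i)+1,\qquad \nu(r_i)=\nu_{E_i}(\pi_i-U_i)+\nu(v_i).$$
In particular $r_i\ne1$. By Proposition 4,
$$\nu(r_i)=\nu(r_0)-1+\frac{p_i(k_i-1)}{k_i}.\tag{7}$$

### Choice of parameters

Choose an even integer $D\ge2$ such that all $n_i=2Dq_i$ are integers. Define recursively
$$k_i=D^2\prod_{j<i}(k_j-1).$$
The $k_i$ are even, and the numbers $k_i-1$ are pairwise coprime. By the Chinese remainder theorem there is an integer $M$ such that every
$$M_i=\frac{M+n_i}{k_i-1}$$
is a positive integer. Put $p_i=M_ik_i/D$, so that $p_i\ge 2$.

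Every prime dividing $k_i$ divides $k_i/D$, and hence divides $p_i$. Thus $\gcd(p_i+1,k_i)=1$, as required. Finally,
$$\frac{p_i(k_i-1)}{k_i}=\frac{M+n_i}{D}=\frac MD+2q_i .$$
By (7), $\operatorname{scl}(r_i)=C+q_i$ for every $i$, where $C=\frac12\big(\nu(r_0)-1+M/D\big)$ is rational. ∎

## 5. Proofs of Theorem C and Corollary D

### The two presentations

Fix an odd integer $L=2K+1$ with $3/L\le\min(\lambda,1/6)$. Let $q\ge1$ and $p=Lq$. Put
$$(l_1,\dots,l_{2K})=(2,-2,3,-3,\dots,K+1,-K-1),$$
and define the words
$$h_0(x)=x^qt^{l_1}x^qt^{l_2}\cdots t^{l_{2K}}x^q,\qquad h(x)=t^{-1}h_0(x)\,t,\qquad c(a)=ata^{-2}t^{-1}a .$$
Consider
$$G=\langle m,a,x,t\mid a=m^p,\ \ x=m\,c(a),\ \ a=h(x)\rangle .$$

Eliminating $a$ and $x$ by the first two relations gives $G=\langle m,t\mid r\rangle$, where
$$r=m^{-p}\,t^{-1}h_0(X)\,t,\qquad X=m^{p+1}tm^{-2p}t^{-1}m^p .$$
Alternatively, eliminate $a$ by the third relation and $m$ by the second. Abbreviating $h=h(x)$ and $h_0=h_0(x)$, we get $G=\langle x,t\mid r'\rangle$, where
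$$r'=h^{-1}Y^p,\qquad Y=x\,c(h)^{-1}=x\,t^{-1}h_0^{-1}\,t\,h_0^2\,t^{-1}h_0^{-1}\,t .$$
All exponent sums of $r$ and $r'$ vanish.

### Small cancellation

The word $X$ begins and ends with $m$ and has length $4p+3$. So $r$ is cyclically reduced as written, and $|r|>Lq|X|$.

Each word $mt^{l_i}m$ occurs exactly once in the cyclic word $r$. It does not occur in $r^{-1}$, where every $t$-syllable of length at least $2$ is flanked by letters $m^{-1}$. Hence $r$ is not a proper power, and no piece contains a word $(mt^{l_i}m)^{\pm1}$. Up to inversion, every piece is therefore a subword of one of
$$t^{l_i}X^qt^{l_{i+1}},\qquad t^{l_{2K}}X^q\,t\,m^{-p}t^{-1}X^qt^{l_1}.$$
Since $p\ge2K+1$, these words have length at most $3q|X|<(3/L)|r|$.

So $r$ satisfies both $C'(\lambda)$ and $C'(1/6)$. Thus $G$ is hyperbolic. It is torsion-free because $r$ is not a proper power.

### The estimates

The word $X$ is conjugate to $m^{2p+1}(tm^{-2p}t^{-1})$, so $\nu(X-m)\le1$ by (3). Since $\sum l_i=0$, the word $r$ is the product of $m^{-p}$ and $L$ conjugates of $X^q$. Using (3) again,
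$$\nu(r)\le L+p\,\nu(X-m)\le L+p .$$

For $r'$, apply Lemma 1 with $x=e_1$ and $t=e_2$. The word $h_0$ begins and ends with $x$, and its internal turns cancel in pairs. So $\operatorname{rot}(h)=\operatorname{rot}(h_0)=0$.

The displayed word for $Y$ is cyclically reduced. Its turns outside the copies of $h_0^{\pm1}$ run twice through the cycle
$$x\to t^{-1}\to x^{-1}\to t\to x .$$
These are eight right turns, so $\operatorname{rot}(Y)=-2$. As $\operatorname{rot}$ has defect at most $1$,
$$\nu(r')\ge|\operatorname{rot}(h^{-1}Y^p)|\ge2p-1 .$$
Therefore
$$\nu(r')-(2-\varepsilon)\nu(r)\ge\varepsilon p-2L-1,$$
which exceeds $2T$ for large $q$. This proves Theorem C. ∎

### Proof of Corollary D

By §3, $r_{n,1}$ is the product of a conjugate of $s$ and a conjugate of $s^{-1}$, so it is a commutator. The class of its 2-cell is therefore represented by a torus, and $\|\Gamma_n\|=0$. Simplicial volume depends only on the group [12], and the same group has the relator $r_{1,n}$, of scl $n/2$.

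If $r,r'$ define the same group $G$, then (1) gives
$$4\operatorname{scl}(r')-2-\|G\|>4\big(\operatorname{scl}(r')-\operatorname{scl}(r)\big)-2.$$
The remaining assertions now follow from Theorems B and C. ∎

## 6. Remaining questions

In Theorems A and B the group depends on the prescribed finite set. We do not know whether $\Sigma(G)$ can be infinite for a single group $G$. We also do not know whether ratios of elements of $\Sigma(G)$ are uniformly bounded over hyperbolic groups $G$. By Theorem C, such a bound would be at least $2$.
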